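\documentclass[11pt]{article}
\usepackage{times}
\usepackage{indentfirst}
\usepackage{amsthm,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\I}{{\bf I}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\centering\Large\rm
Attainable moments and tails of sojourn times under blind scheduling}

\begin{abstract}
We consider a single-server queue with renewal input and an
arbitrary distribution of job sizes. For every concave $h$ with
$2\ln x\le h(x)=o(x)$, we give a necessary and sufficient condition
for some schedule to make the moment $\E e^{h(T)}$ of the sojourn time
finite. If any schedule does so, even one that knows the future,
then so does an explicit policy that never sees the job sizes
and depends only on $h$ and the load. Under mild further conditions
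on $h$, the same holds for the bound $\Prob\{T>x\}=O(e^{-h(x)})$.

AMS classification: Primary 60K25; secondary 90B36, 60F10

{\it Keywords:} Sojourn time; Blind scheduling; Generalised moments;
Lower limit; Heavy-tailed distributions
\end{abstract}

\hspace{20mm}

{\bf 1. Introduction.}
Let jobs $1,2,\ldots$ arrive at a server of unit speed at times
$A_1\le A_2\le\ldots$. The interarrival times $\tau_i=A_{i+1}-A_i$
and the job sizes $\xi_i>0$ form two independent i.i.d. sequences
with generic elements $\tau$ and $\xi$. Let $F$ be the distribution
of $\xi$ and $\overline F$ its tail. Throughout,
$$
\E\tau=1,\qquad \E\tau^2<\infty,\qquad \rho\equiv\E\xi<1.
$$
Service may be interrupted and resumed at no cost.

A {\it schedule} is any measurable way of dividing the capacity among
the jobs present. It may be randomised, it may idle, and it may use
the whole input, including the future. A {\it blind policy} is a
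schedule that uses only past arrivals, past departures and the service
given so far. It learns the size of a job only when that job leaves.
Let $T_i$ be the sojourn time of job $i$. For a schedule $\pi$ put
$$
G_\pi(x)=\limsup_{N\to\infty}\frac1N\sum_{i=1}^N\Prob\{T_i>x\},
$$
and let $T^\pi$ be a random variable in $[0,\infty]$ with tail
$G_\pi(x+)$. This is the stationary sojourn time whenever the latter
exists. Always $\Prob\{T^\pi>x\}\ge\overline F(x)$.

How light can the tail of $T^\pi$ be made, and what must the server
know in order to achieve this? These questions, studied in
[\ref{BZ}, \ref{WZ}], have been answered for two families of
distributions. For light tails of Cram\'er type, first come first
served (FCFS) gives the best decay rate [\ref{SR}]; the best constant
was found in [\ref{YS}], and in [\ref{HYS}] for unknown sizes.
For tails of power type, several policies, some of them blind, give
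a tail of the same order as $\overline F$ [\ref{NQ}, \ref{SKBDW}].
The recent multi-server results [\ref{LHS1}, \ref{LHS2}] also assume
regular variation. No policy that does not learn is optimal for both
families [\ref{WZ}]. For the remaining heavy tails, particular
policies have been analysed, see e.g. [\ref{JM}], but we know of no
published description of what can be attained, with or without
knowledge of the sizes.

We give such a description with no regularity assumption on $F$.
The approach comes from Denisov, Foss and Korshunov [\ref{DFK}], who
developed ideas of [\ref{Rudin}, \ref{FK}] in a study of random sums.
They compare irregular heavy tails through the moments
$\E e^{h(\cdot)}$, where $h$ is a concave function fitted to the tails
in question, and they estimate these moments of sums using little more
than concavity. Accordingly, let $h:{\bf R}^+\to{\bf R}^+$ be
continuous, increasing and concave, with
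\begin{equation}\label{cond.h}
h(0)=0,\qquad h(x)=o(x),\qquad
\liminf_{x\to\infty}(h(x)-2\ln x)>-\infty.
\end{equation}
Put
$$
w(x)=e^{h(x)},\qquad W(x)=\int_0^xw(t)dt,\qquad
y(x)=(1-\rho)x+\rho W^{-1}(w(x)).
$$
In Section 2 we define a blind policy $\pi_h$, which is determined by
$h$ and $\rho$ alone. The main result is

\begin{Theorem}\label{th.moments}
Let $h$ satisfy {\rm(\ref{cond.h})}. For any $F$, the following are
equivalent:

{\rm(i)} $\E e^{h(T^\pi)}<\infty$ for some schedule $\pi$;

{\rm(ii)} $\int_0^\infty\overline F(y(x))\,de^{h(x)}<\infty$;

{\rm(iii)} $\E e^{h(T^{\pi_h})}<\infty$.
\end{Theorem}

Here is the informal meaning of $y(x)$. A large job of size $y$ that is
overtaken by the next $u$ arrivals stays for about $x=y+\rho u$.
The jobs behind it wait for about $v=x-u$, $v-(1-\rho)$, and so on.
The two costs are of order $w(x)$ and $W(v)$, and they balance when
$y=y(x)$.

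If $h(x)=p\ln(1+x)$ with $p\ge2$, then $y(x)\sim(1-\rho)x$ and (ii)
is the familiar condition $\E\xi^p<\infty$. In the other examples we
specify $h$ for large $x$ only, up to an additive constant.
For $h(x)=c\ln^2x$ we get $y(x)\sim(1-\rho+\rho e^{-1/(2c)})x$.
For $h(x)=x^\beta$, $0<\beta<1$, and for $h(x)=x/\ln x$, the function
$h$ is linear on $[W^{-1}(w(x)),x]$ up to an error $o(1)$.
Therefore $h(x)=h(y(x))-\rho\ln h'(x)+O(1)$, and (ii) becomes,
respectively,
$$
\E\xi^{\rho(1-\beta)}e^{\xi^\beta}<\infty
\quad\mbox{ and }\quad
\E\{(\ln\xi)^\rho e^{\xi/\ln\xi};\xi>2\}<\infty.
$$
For comparison, FCFS requires $\E W(\xi)<\infty$, see
[\ref{FKZ}, Chapter 5]. In these two examples this is the same
condition with $\rho$ replaced by $1$.

The next theorem treats tails instead of moments. It asks a little more
of the target $h$, and still nothing of $F$. By $h'$ we mean the left
derivative.

\begin{Theorem}\label{th.tails}
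Let $h$ satisfy {\rm(\ref{cond.h})}. Suppose that, for some $p>2$,
$\beta<1$ and all large $x$,
\begin{equation}\label{cond.reg}
h(x)\ge p\ln x,\qquad xh'(x)\le\beta h(x).
\end{equation}
For any $F$, the following are equivalent:

{\rm(i)} $\Prob\{T^\pi>x\}=O(e^{-h(x)})$ for some schedule $\pi$;

{\rm(ii)} $\overline F(y(x))=O(e^{-h(x)})$;

{\rm(iii)} $\Prob\{T^{\pi_h}>x\}=O(e^{-h(x)})$.

\noindent
Moreover, if {\rm(i)} holds with $o$ in place of $O$, then so does
{\rm(ii)}.
\end{Theorem}

Condition (\ref{cond.reg}) admits targets of power, lognormal and
Weibull type, as well as targets that oscillate between these.
So, once the target is fixed, knowledge of the sizes, of their
distribution and of the future is worth at most a constant factor.
This complements the impossibility theorem of [\ref{WZ}].
We do not identify the best constant.

Our last result concerns lower limits. Recall that $F$ is
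{\it heavy-tailed} if $\E e^{\varepsilon\xi}=\infty$ for every
$\varepsilon>0$.

\begin{Theorem}\label{th.lower}
Let $F$ be heavy-tailed and let $\pi$ be any schedule.

{\rm(a)} If $\E(T^\pi)^2<\infty$ and a positive function $g$ increases
to infinity, however slowly, then there is $h$ satisfying
{\rm(\ref{cond.h})} such that
$$
\liminf_{x\to\infty}
\frac{\Prob\{T^{\pi_h}>x\}}{g(x)\Prob\{T^\pi>x\}}=0.
$$

{\rm(b)} If all power moments of $\xi$ are finite, then
$$
\liminf_{x\to\infty}\frac{\overline F(x)}{\Prob\{T^\pi>x\}}=0.
$$
\end{Theorem}

By (b), the benchmark $O(\overline F)$ used for power tails is out of
reach for every heavy tail that is lighter than all powers.

Section 2 introduces the policy. Section 3 contains estimates for
truncated sums, which are applied to the policy in Section 4.
A lower bound valid for all schedules is obtained in Section 5.
Theorems \ref{th.moments} and \ref{th.tails} are proved in Section 6,
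and Theorem \ref{th.lower} in Section 7.
Constants $C$ may change from line to line. They may depend on $h$,
$F$ and the distribution of $\tau$, but not on running indices
or on $x$.

{\bf 2. Levels and the blind policy.}
Fix $h$ satisfying (\ref{cond.h}). For $l=0,1,\ldots$ define $x_l$ and
$v_l$ by $w(x_l)=W(v_l)=e^l$, and put
$$
y_l=y(x_l),\qquad u_l=x_l-v_l,\qquad \theta_l=x_{l+1}-x_l.
$$
Then
\begin{equation}\label{balance}
y_l+\rho u_l=x_l,\qquad y_l-(1-\rho)u_l=v_l.
\end{equation}
By monotonicity, condition (ii) of Theorem \ref{th.moments} says that
the sequence $e^l\overline F(y_l)$ is summable. Condition (ii) of
Theorem \ref{th.tails} says that it is bounded.

The sequence $\theta_l$ is non-decreasing and tends to infinity.
The chord of $h$ over $[x_l,x_{l+1}]$ has slope $1/\theta_l$, so
concavity gives
\begin{align}
h(t)-h(s)&\ge(t-s)/\theta_l &&\mbox{for }0\le s\le t\le x_l,
\label{slope}\\
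h(t)&\le l+1+(t-x_l)/\theta_l &&\mbox{for all }t\ge0.
\label{tangent}
\end{align}
Integrating (\ref{slope}) we obtain
\begin{equation}\label{W.le}
W(t)\le\theta_lw(t)\quad\mbox{ for }t\le x_l.
\end{equation}
Since $h'(x)\to0$, we have $W(x)/w(x)\to\infty$. Hence there is a
smallest $l_0\ge1$ such that $v_l\le x_{l-1}$ for all $l\ge l_0$. Put
$$
a_l=W(v_l)/w(v_l),\qquad \delta_l=h(v_l)-h(v_{l-1}).
$$

\begin{Lemma}\label{lm.levels}
For all $l\ge l_0$,

{\rm(a)} $e\le\theta_{l-1}\le u_l\le\theta_{l-1}(1+\ln\theta_{l-1})$;

{\rm(b)} $v_{l+1}-v_l\le\theta_l$;

{\rm(c)} $a_l/\theta_{l-1}\le2\delta_l\le2$.
\end{Lemma}

\begin{proof}
(a) The first two inequalities follow from $v_l\le x_{l-1}$ and
(\ref{W.le}) at $t=x_{l-1}$. By (\ref{slope}) and (\ref{W.le}),
$$
(x_{l-1}-v_l)/\theta_{l-1}\le l-1-h(v_l)=\ln a_l-1\le\ln\theta_{l-1},
$$
which gives the third.

(b) By (\ref{W.le}), $(\ln W)'\ge1/\theta_l$ on $[v_l,v_{l+1}]$,
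and $\ln W$ increases by $1$ over this interval.

(c) We have $e^l/2\le W(v_l)-W(v_{l-1})\le(v_l-v_{l-1})w(v_l)$.
So $v_l-v_{l-1}\ge a_l/2$, and (\ref{slope}) yields
$\delta_l\ge a_l/(2\theta_{l-1})$. By concavity,
$W(t)\le w(t)/h'(t)$, that is, $h'\le(\ln W)'$.
Hence $\delta_l\le1$.
\end{proof}

For $l\ge l_0$ define the {\it delays}
$$
d_l=\lceil u_l+\theta_l\rceil=\lceil x_{l+1}-v_l\rceil.
$$
They are non-decreasing by Lemma \ref{lm.levels}(b).

{\it The policy $\pi_h$.} The {\it level} of a job that has received
service $z$ is the smallest $l\ge l_0$ with $z<y_l$. The {\it rank} of
job $j$ at level $l$ is $j+d_l$. The server always works on the job of
smallest rank, with ties resolved in order of arrival.

Thresholds on attained service are classical [\ref{KM}]. Ranking by a
shifted arrival is the principle of the policies in
[\ref{YS}, \ref{HYS}]. What matters here is the choice of $y_l$
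and $d_l$.

The policy never idles while work is present, and it treats all busy
periods alike. These are i.i.d. and contain a finite mean number of
jobs. So the upper limit defining $G_{\pi_h}$ is a limit, and by
Fatou's lemma it suffices to bound $\E w(T_i)$ and $\Prob\{T_i>x\}$
uniformly in $i$.

{\bf 3. Exponential moments of truncated sums.}
The first lemma is a second-order version of the estimate in
[\ref{DFK}, Lemma 4]. As there, we split at the reciprocal slope of
$h$ and use the lower bound on $h$ beyond that point.
Put $\psi(z)=e^z-1-z\ge0$. For $\sigma\in[1,2]$ consider the condition
\begin{equation}\label{cond.sigma}
\E\psi\bigl(\sigma(\xi\wedge y_l)/\theta_l\bigr)\le C\theta_l^{-2}
\quad\mbox{ for all }l\ge l_0.
\end{equation}

\begin{Lemma}\label{lm.trunc}
{\rm(a)} If $\E w(\xi)<\infty$, then {\rm(\ref{cond.sigma})} holds
with $\sigma=1$.

{\rm(b)} If $h$ satisfies {\rm(\ref{cond.reg})} and
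$\overline F=O(1/w)$, then {\rm(\ref{cond.sigma})} holds with some
$\sigma>1$.
\end{Lemma}

\begin{proof}
It is enough to consider large $l$. Write $\theta=\theta_l$ and
$t=\xi\wedge y_l\le x_l$. In both cases $\E\xi^2<\infty$. For
$t\le\theta$ we have $\psi(\sigma t/\theta)\le C\xi^2\theta^{-2}$,
so only $t>\theta$ needs attention. There (\ref{slope}) gives
\begin{equation}\label{big.t}
t/\theta\le1+h(t)-h(\theta).
\end{equation}
By (\ref{cond.h}), $e^{t/\theta}\le Cw(\xi)\theta^{-2}$,
which proves (a).

In case (b) we also have $t/\theta\le th'(t)\le\beta h(t)$ and
$h(\theta)\ge p\ln\theta$. Take this bound with weight $\sigma-2/p$
and (\ref{big.t}) with weight $2/p$. We get
$$
\sigma t/\theta\le1+\alpha h(t)-2\ln\theta,
\qquad \alpha=2/p+(\sigma-2/p)\beta.
$$
If $\sigma>1$ is close enough to $1$, then $\alpha<1$ and so
$\E w(\xi)^\alpha<\infty$. This proves (b).
\end{proof}

From now on $\varepsilon=(1-\rho)/4$. For given $l$ put
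$\rho_l=\E(\xi\wedge y_l)\le\rho$ and
$$
V_J=\max_{1\le m\le J}\sum_{j=m}^{J-1}(\xi_j\wedge y_l-\tau_j)\ge0.
$$

\begin{Lemma}\label{lm.sums}
Assume {\rm(\ref{cond.sigma})}. Let $\Delta$ be the sum of $V_J$,
at most $n$ distinct terms $\xi_j\wedge y_l-\rho_l$, and at most $n$
distinct terms $1-\tau_j$, all with $j\ge J$. Then, for all large $l$
and all $\gamma\in[1/(2\theta_l),\sigma/\theta_l]$,
\begin{align}
\E e^{\gamma\Delta}&\le e^{C\gamma+Cn\gamma^2},\label{mgf}\\
\E\{e^{\gamma\Delta};\Delta>\varepsilon\theta_l\}
&\le C(\gamma+n\gamma^2)e^{Cn\gamma^2}.\label{mgf.tail}
\end{align}
\end{Lemma}

\begin{proof}
By (\ref{cond.sigma}) and $\E\tau^2<\infty$,
$$
\E e^{\gamma(\xi\wedge y_l-\rho_l)}\le e^{C\gamma^2},\qquad
\E e^{\gamma(1-\tau)}\le e^{C\gamma^2}.
$$
Put $X=\xi\wedge y_l-\tau$ and $\mu=-\E X\ge1-\rho$. For large $l$,
$$
\varphi\equiv\E e^{\gamma X}\le1-\gamma\mu+C\gamma^2<1.
$$
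The variable $V_J$ is stochastically smaller than the overall maximum
$V$ of a random walk with increments distributed as $X$, and
$\E e^{\gamma V}\le\sum_{m\ge0}\varphi^m<\infty$.

We now use stationarity as in [\ref{Kingman}]. If $X$ is independent
of $V$, then $(V+X)^+$ is distributed as $V$. Since
$\psi(z^+)\le\psi(z)$, we have
$\E\psi(\gamma V)\le\E\psi(\gamma(V+X))$, which reads
$(1-\varphi)\E e^{\gamma V}\le\gamma\mu$. Hence
$\E e^{\gamma V}\le1+C\gamma$, and (\ref{mgf}) follows by independence.

For $z\ge\varepsilon/2$ we have $e^z\le C\psi(z)$. Since
$\E\Delta\ge0$, the left side of (\ref{mgf.tail}) is at most
$$
C\E\psi(\gamma\Delta)\le C(\E e^{\gamma\Delta}-1).
$$
Now apply (\ref{mgf}) and the inequality $e^z-1\le ze^z$.
\end{proof}

{\bf 4. Upper bound for the blind policy.}
The next lemma attributes a long sojourn to the highest level that takes
part in it.

\begin{Lemma}\label{lm.upper}
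Assume {\rm(\ref{cond.sigma})} and $\overline F(y_l)=O(e^{-l})$.
There is $l_1>l_0$ with the following property. Put $q_{l_1}=1$ and
$q_l=\overline F(y_{l-1})$ for $l>l_1$. Under $\pi_h$, for every $i$
there are events $E_l$, $l\ge l_1$, such that
\begin{equation}\label{upper.1}
\E\{e^{s(T_i-x_l)/\theta_l};E_l\}\le Cq_l
\quad\mbox{ for all }s\in[1/2,\sigma]
\end{equation}
and, for all $x\ge0$,
\begin{equation}\label{upper.2}
\Prob\{T_i>x\}\le\sum_{l\ge l_1}\Prob\{T_i>x,E_l\}
+C\sum_{l\ge l_1}q_l(v_l-x)\I\{v_l-x>\varepsilon\theta_l\}.
\end{equation}
\end{Lemma}

\begin{proof}
Choose $l_1$ so that Lemma \ref{lm.sums} applies for $l\ge l_1$ and
its constant satisfies $2C/\theta_{l_1}\le(1-\rho)/2$.
Let $L_j=\min\{l\ge l_0:\xi_j\le y_l\}$ be the last level of job $j$.
The rank of job $i$ never exceeds $r=i+d_{L_i}$. Put
$\zeta=\xi_i+d_{L_i}$. Since $d_l\le x_{l+1}+1\le Ce^{l/2}$ by
(\ref{cond.h}), and $\overline F(y_l)=O(e^{-l})$, we have
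$\E\zeta<\infty$.

Call work {\it urgent} if it is performed at a rank not exceeding $r$.
The delays are non-decreasing, so the urgent work of a job is an
initial part of that job. Its amount is
$\eta_j=\xi_j\wedge y_{\lambda_j}$, where $\lambda_j$ is the largest
$l\in[l_0,L_j]$ with $j+d_l\le r$. If there is no such $l$, as is the
case for $j>r$, then $\eta_j=0$. Note that $\lambda_i=L_i$, and that
$\lambda_j<L_i$ for $j>i$ whenever $\lambda_j$ is defined.

Let $m\le i$ be the last job that finds no urgent work left by its
predecessors. From time $A_m$ until the departure of job $i$, the
server is busy with urgent work of jobs $j\ge m$. Therefore
\begin{equation}\label{path}
T_i\le\sum_{j=m}^r\eta_j-\sum_{j=m}^{i-1}\tau_j.
\end{equation}
Put $\Lambda=\max(l_1,\lambda_m,\ldots,\lambda_i)$. Fix $l\ge l_1$
and consider the event $\Lambda=l$. On it,
$\eta_j\le\xi_j\wedge y_l$ for all $j\ge m$. Write $\theta=\theta_l$
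and $\gamma=s/\theta$. By Lemma \ref{lm.levels}(a),
\begin{equation}\label{gamma.u}
\gamma^2u_l\le\gamma^2d_l\le C.
\end{equation}

{\it Case 1: $\max(l_1,L_i)=l$.} This condition concerns $\xi_i$ only
and has probability at most $q_l$. By (\ref{path}) and
(\ref{balance}),
$$
T_i\le y_l+V_i+\sum_{j=i+1}^{i+d_l}\xi_j\wedge y_l
\le x_l+\theta+1+\Delta,
$$
where $\Delta$ is as in Lemma \ref{lm.sums} with $J=i$ and $n=d_l$,
and does not depend on $\xi_i$. By (\ref{mgf}) and (\ref{gamma.u}),
this case contributes at most $Cq_l$ to $\E e^{\gamma(T_i-x_l)}$.

{\it Case 2: $\max(l_1,L_i)<l$.} Then $\lambda_J=l$ for some
$J\in[m,i)$; take the smallest such $J$. We have
$$
\xi_J>y_{l-1},\qquad n\equiv r-J\ge d_l,\qquad i-J=n-d_{L_i}.
$$
Put $t=n-u_l\ge\theta$ and
$$
\Delta=V_J+\sum_{J<j\le r,\ j\ne i}(\xi_j\wedge y_l-\rho_l)
+\sum_{j=J}^{i-1}(1-\tau_j).
$$
Then (\ref{path}) and (\ref{balance}) give
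\begin{equation}\label{follower}
T_i\le y_l+\xi_i+\rho n-(i-J)+\Delta=v_l-(1-\rho)t+\zeta+\Delta.
\end{equation}
We use the union bound over $n\ge d_l$. For fixed $n$ and given
$\xi_i$, the indices $r$ and $J=r-n$ are determined, and only values
with $1\le J<i$ matter. For these, $\Delta$ is as in
Lemma \ref{lm.sums} and is independent of the event $\xi_J>y_{l-1}$,
which has probability $q_l$. There are three possibilities.

(2a) $\zeta\le\varepsilon\theta$ and $\Delta\le\varepsilon\theta$.
Then $T_i\le v_l-2\varepsilon t$ by (\ref{follower}). So $T_i>x$
requires $\theta\le t<(v_l-x)/(2\varepsilon)$. This is impossible
unless $v_l-x>\varepsilon\theta$, and it leaves at most
$(v_l-x)/(2\varepsilon)$ values of $n$. We obtain the second sum in
(\ref{upper.2}).

In the two remaining possibilities we rewrite (\ref{follower}) as
$$
e^{\gamma(T_i-x_l)}\le
e^{-\gamma u_l}e^{-(1-\rho)\gamma t}e^{\gamma\zeta}e^{\gamma\Delta}.
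$$
By (\ref{gamma.u}) and the choice of $l_1$, the factor
$e^{Cn\gamma^2}$ in Lemma \ref{lm.sums} is at most a constant times
$e^{(1-\rho)\gamma t/2}$.

(2b) $\zeta>\varepsilon\theta$. Since $L_i<l$, we have
$\xi_i\le y_l$ and $\zeta\le\xi_i+u_l+\theta+1$. Hence
\begin{align*}
e^{-\gamma u_l}\E\{e^{\gamma\zeta};L_i<l,\zeta>\varepsilon\theta\}
&\le C\Prob\{\zeta>\varepsilon\theta\}
+C\E\{e^{\gamma\xi};\theta<\xi\le y_l\}\\
&\le C\gamma,
\end{align*}
by Markov's inequality and (\ref{cond.sigma}). By (\ref{mgf}), the
contribution to $\E e^{\gamma(T_i-x_l)}$ is at most
$$
Cq_l\sum_{n\ge d_l}\gamma e^{-(1-\rho)\gamma t/2}\le Cq_l.
$$

(2c) $\zeta\le\varepsilon\theta<\Delta$. Now $e^{\gamma\zeta}\le C$.
Since $n=u_l+t$,
$$
e^{-\gamma u_l}(\gamma+n\gamma^2)\le\gamma(1+\gamma t).
$$
By (\ref{mgf.tail}), the contribution is at most
$$
Cq_l\sum_{n\ge d_l}\gamma(1+\gamma t)e^{-(1-\rho)\gamma t/2}\le Cq_l.
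$$

Let $E_l$ be the event that $\Lambda=l$ and one of Case 1, (2b), (2c)
occurs. Then (\ref{upper.1}) and (\ref{upper.2}) hold.
\end{proof}

{\bf 5. A lower bound for all schedules.}
Any schedule must either delay a large job or keep many later jobs
waiting. The following lemma makes this quantitative. It does not
involve $h$.

\begin{Lemma}\label{lm.lower}
Let $\E\xi^2<\infty$. There are $c>0$ and $\theta^*$ such that, for
every schedule $\pi$, every $\theta\ge\theta^*$ and all $x>v>0$ with
$\theta\le u\equiv x-v\le\theta^{3/2}$,
$$
c\overline F(x-\rho u)\le\E f(T^\pi),
$$
where
$$
f(z)=\I\{z\ge x-\theta\}
+\frac1\theta\exp\Bigl(\frac{z\wedge(x-\theta)-v}{2\theta}\Bigr)
\I\{z\ge v\}.
$$
\end{Lemma}

\begin{proof}
Put $y=x-\rho u$. If $\rho u\le\theta$, then $y\ge x-\theta$ and the
claim follows from $\Prob\{T^\pi>y\}\ge\overline F(y)$. Let
$\rho u>\theta$. Fix $b\in(1,1/\rho)$ and $\kappa>0$ with
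$\kappa\le b-1$ and $3\kappa\le1-\rho b$. Put
$n=\lfloor u-b\theta\rfloor$, so that $1\le n\le\theta^{3/2}$ for
large $\theta$.

Call job $i$ {\it marked} if $\xi_i>y$ and
\begin{align*}
&\max_{1\le j\le n}\xi_{i+j}\le y,
&&\max_{1\le j\le n}(A_{i+j}-A_i-j)\le\kappa\theta,\\
&\sum_{j=1}^n\xi_{i+j}\ge\rho n-\kappa\theta,
&&\sum_{j=1}^n\xi_{i+j}^2e^{-(n-j)/(2\theta)}\le K\theta.
\end{align*}
These four events do not depend on $\xi_i$. The first fails with
probability at most $n\overline F(y)\le y\overline F(y)/(1-\rho)$,
which is small because $y\ge(1-\rho)\theta$. The second and third fail
with probability $O(n/\theta^2)$, by the inequalities of Kolmogorov
and Chebyshev. The fourth fails with probability at most $3\E\xi^2/K$.
So, for suitable $K$ and $\theta^*$, job $i$ is marked with probability
at least $\overline F(y)/2$. By the first event, the blocks
$\{i,\ldots,i+n\}$ of marked jobs are disjoint.

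We claim that, for a marked job $i$ and any schedule,
\begin{equation}\label{block}
\sum_{j=0}^nf(T_{i+j}-)\ge\min(1,\kappa^2/K).
\end{equation}
This is clear if $T_i>x-\theta$. Otherwise, those of the jobs
$i+1,\ldots,i+n$ that have left by time $A_i+x-\theta$ have total size
at most $x-\theta-y=\rho u-\theta$. Let $B$ be the set of
$j\in\{1,\ldots,n\}$ for which job $i+j$ has not left by then.
For large $\theta$,
$$
\sum_{j\in B}\xi_{i+j}\ge\rho n-\kappa\theta-\rho u+\theta
\ge(1-\rho b-\kappa)\theta-1\ge\kappa\theta.
$$
By the Cauchy--Schwarz inequality and the fourth event,
$$
\sum_{j\in B}e^{(n-j)/(2\theta)}\ge\kappa^2\theta/K.
$$
For $j\in B$ we have
$$
T_{i+j}>x-\theta-j-\kappa\theta\ge v+n-j,
$$
and $v+n-j\le x-\theta$. Thus
$f(T_{i+j}-)\ge\theta^{-1}e^{(n-j)/(2\theta)}$, and (\ref{block})
follows.

Put $c=\min(1,\kappa^2/K)/2$. Summing over the blocks and using
Fatou's lemma for the finite measure $df$, we obtain
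\begin{align*}
c\overline F(y)
&\le\limsup_{N\to\infty}\frac1N\sum_{i=1}^N\int\Prob\{T_i>z\}df(z)\\
&\le\int G_\pi(z)df(z)
\le\int\Prob\{T^\pi\ge z\}df(z)=\E f(T^\pi).\qedhere
\end{align*}
\end{proof}

{\bf 6. Proofs of Theorems \ref{th.moments} and \ref{th.tails}.}
In both theorems (iii) trivially implies (i).

{\it Necessity of\/} (ii). Assume (i) of either theorem and write
$T=T^\pi$. Then $\E\xi^2\le\E T^2<\infty$. By
Lemma \ref{lm.levels}(a), for large $l$ we may apply
Lemma \ref{lm.lower} with $x=x_l$, $v=v_l$ and $\theta=\theta_{l-1}$.
On the event $T\ge v_l$, the exponential in $f(T)$ is at most
$\sqrt{w(T)/w(v_l)}$ by (\ref{slope}). Also
$e^l/\theta_{l-1}\le2\delta_lw(v_l)$ by Lemma \ref{lm.levels}(c).
Hence
\begin{equation}\label{lower.level}
ce^l\overline F(y_l)\le e^l\Prob\{T\ge x_{l-1}\}
+2\delta_l\E\bigl\{\sqrt{w(v_l)w(T)};T\ge v_l\bigr\}.
\end{equation}
The $\delta_l\le1$ are the increments of the sequence $h(v_l)$, so
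$$
\sum_{l\ge l_0:\ v_l\le T}\delta_l\sqrt{w(v_l)}\le C\sqrt{w(T)}.
$$
Also $\sum_le^l\I\{T\ge x_{l-1}\}\le Cw(T)$. Summing
(\ref{lower.level}) over large $l$, we see that $\E w(T)<\infty$
implies the summability of $e^l\overline F(y_l)$.

If instead $\Prob\{T\ge z\}\le M/w(z)$ for all large $z$, then for
large $l$ the expectation in (\ref{lower.level}) is at most $2M$.
Hence $ce^l\overline F(y_l)\le(e+4)M$. This gives (ii) of
Theorem \ref{th.tails} and, since $c$ does not depend on $M$, the last
assertion of that theorem.

{\it Sufficiency in Theorem \ref{th.moments}.} Since $y_l\le x_l$ for
$l\ge l_0$, condition (ii) implies $\E w(\xi)<\infty$. By
Lemma \ref{lm.trunc}(a), Lemma \ref{lm.upper} applies with $\sigma=1$.
From (\ref{tangent}) and (\ref{upper.1}) with $s=1$,
$$
\E\{w(T_i);E_l\}\le Ce^lq_l.
$$
Further, $\int_0^{v_l}(v_l-x)dw(x)\le W(v_l)=e^l$. Integrating
(\ref{upper.2}) against $dw(x)$, we get
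$$
\E w(T_i)\le1+C\sum_{l\ge l_1}e^lq_l<\infty
$$
uniformly in $i$, which proves (iii).

{\it Sufficiency in Theorem \ref{th.tails}.} Now $q_l\le Ce^{-l}$ and
$\overline F=O(1/w)$. By Lemma \ref{lm.trunc}(b), Lemma \ref{lm.upper}
applies with some $\sigma>1$. Let $x\in[x_k,x_{k+1})$.

For $l\le k$ we have $x_k-x_l\ge(k-l)\theta_l$. Markov's inequality
and (\ref{upper.1}) with $s=\sigma$ give
$$
\Prob\{T_i>x,E_l\}\le Ce^{-l-\sigma(k-l)}.
$$
For $l>k$ we have $x_l-x_k\le(l-k)\theta_l$, and the choice $s=1/2$
gives
$$
\Prob\{T_i>x,E_l\}\le Ce^{-l+(l-k)/2}.
$$
So the first sum in (\ref{upper.2}) is at most $Ce^{-k}\le C/w(x)$.

In the second sum, consider $l$ with $v_l-x>\varepsilon\theta_l$ and
put $D_l=h(v_l)-h(x)>0$. On $[x,v_l]$ the function $h$ lies above its
chord. Therefore
$$
a_l\ge(v_l-x)\frac{1-e^{-D_l}}{D_l}\ge\frac{v_l-x}{1+D_l}.
$$
Using $e^l=a_lw(v_l)$ and Lemma \ref{lm.levels}(c), we find
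$$
e^{-l}(v_l-x)\le\frac{(v_l-x)^2}{\varepsilon\theta_la_lw(v_l)}
\le\frac{(1+D_l)^2a_l}{\varepsilon\theta_lw(v_l)}
\le\frac{2(1+D_l)^2e^{-D_l}\delta_l}{\varepsilon w(x)}.
$$
Since $\delta_l=D_l-D_{l-1}\le1$, the sum of these terms is at most
$C/w(x)$. Thus $\Prob\{T_i>x\}\le C/w(x)$ uniformly in $i$,
and both theorems are proved.

{\bf 7. Proof of Theorem \ref{th.lower}.}
For part (a) we need the following result. It is
[\ref{DFK}, Lemma 2] with $f_1(x)=2\ln(1+x)$ and $f_2(x)=x$.
The monotonicity, continuity and normalisation of $h_0$ come from the
construction in [\ref{DFK}, Lemma 1].

\begin{Proposition}\label{pr.DFK}
Let $\chi\ge0$ be heavy-tailed with $\E\chi^2<\infty$, and let
$g_0(x)\to\infty$ as $x\to\infty$. Then there is a continuous
increasing concave function $h_0$ with $h_0(0)=0$ such that
$$
\E(1+\chi)^2e^{h_0(\chi)}<\infty,\qquad
\E(1+\chi)^2e^{h_0(\chi)+g_0(\chi)}=\infty.
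$$
\end{Proposition}

(a) The variable $\chi=T^\pi$ is heavy-tailed because it dominates
$\xi$. Apply the proposition with $g_0(x)=\ln g(x/2)$, and put
$h(x)=2\ln(1+x)+h_0(x)$. Since $h$ is concave and $\E e^{h(\chi)}$ is
finite, heavy-tailedness forces $h(x)=o(x)$. So (\ref{cond.h}) holds,
and Theorem \ref{th.moments} gives
$$
\int_0^\infty\Prob\{T^{\pi_h}>x\}dw(x)<\infty.
$$
For large $z$ we have $w(z/2)\le w(z)/2$, and hence
$\int_0^zg\,dw\ge g(z/2)w(z)/2$. It follows that
$$
\int_0^\infty g(x)\Prob\{T^\pi>x\}dw(x)=\infty.
$$
So the ratio of the two integrands has lower limit zero.

(b) Suppose, on the contrary, that $\Prob\{T^\pi>t\}\le M\overline F(t)$
for all $t$. For each positive integer $k$ the function
$t^k\overline F(t)$ is bounded. Choose $z=z_k>0$ at which it is at
least half of its supremum. Then
\begin{equation}\label{peak}
\overline F(t)\le2\overline F(z)(z/t)^k,\qquad
\Prob\{T^\pi\ge t\}\le2M\overline F(z)(z/t)^k
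\quad\mbox{ for all }t>0.
\end{equation}
The sequence $z_k/k$ is unbounded. Indeed, if $z_k\le Rk$ for all $k$,
then the choice $k=\lfloor t/(eR)\rfloor$ gives
$\overline F(t)\le2e^{-k}$, and $F$ is not heavy-tailed.

Let $k\to\infty$ along a subsequence on which
$\theta\equiv z_k/k\to\infty$. Fix $H>1/\rho$ and apply
Lemma \ref{lm.lower} with
$$
u=H\theta,\qquad x=z+\rho u,\qquad v=z-(1-\rho)u.
$$
Using (\ref{peak}) and dividing by $\overline F(z)$, we obtain
$$
c\le2M\Bigl(1+\frac{\rho H-1}k\Bigr)^{-k}
+\frac{2Me^{H/2}}\theta\Bigl(1-\frac Hk\Bigr)^{-k}.
$$
In the limit, $c\le2Me^{1-\rho H}$. This is false for large $H$,
and the contradiction proves (b).

\section*{\normalsize References}

\newcounter{bibcoun}
\begin{list}{\arabic{bibcoun}.}{\usecounter{bibcoun}\itemsep=0pt}
\small

\item\label{BZ}
Boxma, O. and Zwart, B., 2007.
Tails in scheduling.
ACM SIGMETRICS Perform. Eval. Rev. 34(4), 13--20.

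\item\label{DFK}
Denisov, D., Foss, S. and Korshunov, D., 2008.
Lower limits for distributions of randomly stopped sums.
Theory Probab. Appl. 52, 690--699.

\item\label{FK}
Foss, S. and Korshunov, D., 2007.
Lower limits and equivalences for convolution tails.
Ann. Probab. 35, 366--383.

\item\label{FKZ}
Foss, S., Korshunov, D. and Zachary, S., 2013.
An Introduction to Heavy-Tailed and Subexponential Distributions,
2nd ed. Springer, New York.

\item\label{HYS}
Harlev, A., Yu, G. and Scully, Z., 2025.
A Gittins policy for optimizing tail latency.
Proc. ACM Meas. Anal. Comput. Syst. 9.

\item\label{JM}
Jelenkovi\'c, P. and Mom\v cilovi\'c, P., 2003.
Large deviation analysis of subexponential waiting times in a
processor-sharing queue.
Math. Oper. Res. 28, 587--608.

\item\label{Kingman}
Kingman, J. F. C., 1962.
Some inequalities for the queue GI/G/1.
Biometrika 49, 315--324.

\item\label{KM}
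Kleinrock, L. and Muntz, R. R., 1972.
Processor sharing queueing models of mixed scheduling disciplines for
time shared systems.
J. ACM 19, 464--482.

\item\label{LHS1}
Li, Z., Harchol-Balter, M. and Scheller-Wolf, A., 2026.
SPLIT: SymPathy for Large jobs Improves Tail latency.
arXiv:2605.13749.

\item\label{LHS2}
Li, Z., Harchol-Balter, M. and Scheller-Wolf, A., 2026.
DynaSPLIT: Strong tail-optimal scheduling for the M/G/n with
heavy-tailed job sizes.
arXiv:2610.17329.

\item\label{NQ}
N\'u\~nez-Queija, R., 2002.
Queues with equally heavy sojourn time and service requirement
distributions.
Ann. Oper. Res. 113, 101--117.

\item\label{Rudin}
Rudin, W., 1973.
Limits of ratios of tails of measures.
Ann. Probab. 1, 982--994.

\item\label{SKBDW}
Scully, Z., van Kreveld, L., Boxma, O., Dorsman, J.-P. and
Wierman, A., 2020.
Characterizing policies with optimal response time tails under
heavy-tailed job sizes.
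Proc. ACM Meas. Anal. Comput. Syst. 4(2).

\item\label{SR}
Stolyar, A. L. and Ramanan, K., 2001.
Largest weighted delay first scheduling: large deviations and
optimality.
Ann. Appl. Probab. 11, 1--48.

\item\label{WZ}
Wierman, A. and Zwart, B., 2012.
Is tail-optimal scheduling possible?
Oper. Res. 60, 1249--1257.

\item\label{YS}
Yu, G. and Scully, Z., 2024.
Strongly tail-optimal scheduling in the light-tailed M/G/1.
Proc. ACM Meas. Anal. Comput. Syst. 8(2), Article 27.
\end{list}

\end{document}
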